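\documentclass[12pt,twoside]{article}
\usepackage{amssymb,latexsym,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{\bf On the range of the invariants of Albert algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\it
An Albert algebra has invariants $f_3,f_5$ modulo $2$ and an invariant $g_3$ modulo $3$. We study Serre's question of which values these invariants can take simultaneously. We answer it for function fields of surfaces over finite fields of characteristic $p\geq 5$ and for function fields of $p$-adic curves, $p\geq5$. Over these fields $f_5$ vanishes, and a pair of cohomology classes occurs as $(f_3,g_3)$ if and only if there is no discrete valuation at which both classes ramify.
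\end{abstract}

\section{\bf Introduction}
This paper is concerned with the existence of Albert algebras, or equivalently of groups of type $F_4$, with prescribed invariants. Over a field $k$ of characteristic different from $2$ and $3$, Serre and Rost (\cite{Se}, \cite{Ro}) attached to an Albert algebra $A$ three classes
$$f_3(A)\in H^3(k,\Z/2),\qquad f_5(A)\in H^5(k,\Z/2),\qquad g_3(A)\in H^3(k,\Z/3).$$
Two problems about them go back to Serre (see \cite{Se}, \S 9). One is whether they classify Albert algebras. The other, which we consider here, is to find their range, and in particular the relations between the invariants mod $2$ and the invariant mod $3$. Each prime is understood separately: the possible pairs $(f_3,f_5)$ come from a $3$-fold Pfister form dividing a $5$-fold Pfister form, and $g_3$ is decomposable (\cite{Th}). Petersson and Racine (\cite{PR}) interpreted $(f_3,f_5)$ as a reduced Albert algebra, the reduced model of $A$. So the problem is to decide which classes $g_3$ go with a given reduced model.

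Over finite and global fields $g_3$ vanishes, and the first arithmetic fields where the problem arises are those of dimension two. We solve it for function fields of surfaces over finite fields of characteristic $p\geq 5$ and for function fields of $p$-adic curves with $p\geq5$. There is exactly one relation: $f_3$ and $g_3$ cannot ramify at the same discrete valuation. Every pair of classes which respects this relation comes from an Albert algebra, and the condition can be tested on the finitely many ramification curves of one model (Theorem \ref{main}).

The necessity of the condition can be extracted from Petersson's work on Albert division algebras over complete fields (\cite{P1}); we include a short proof. The new result is its sufficiency. We use the fact that two general elements of an Albert algebra generate a $9$-dimensional subalgebra. By approximating a pair of elements uniformly at infinitely many valuations, we find such a subalgebra of the prescribed reduced model whose Brauer class locally divides the prescribed class mod $3$. The local-global principle of Parimala and Suresh (\cite{PS2}, \cite{PS3}) then supplies the parameter for a Tits construction. For general fields we obtain less, namely the criterion of Proposition \ref{criterion} and the relation of Corollary \ref{relation}. In particular, we do not determine the range explicitly for function fields of curves over number fields.

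\section{\bf Preliminaries}
Our references for Albert algebras are (\cite{KMRT}), (\cite{P2}) and (\cite{GPR}). All fields have characteristic different from $2$ and $3$. We identify $\mu_3^{\otimes 2}$ with $\Z/3$, so that $[D]\cup(c)\in H^3(k,\Z/3)$ for $D$ central simple of degree $3$ and $c\in k^\times$. The group of these classes, for fixed $D$, is written $[D]\cup k^\times$. We put $\pf{a}=\qf{1,-a}$. Discrete valuations have value group $\Z$. The completion, residue field and residue map at $v$ are denoted by $k_v$, $\kappa(v)$ and $\partial_v$.
\vskip1mm
\noindent
{\bf The invariants mod $2$ :} Let $A$ be an Albert algebra with trace $T$, and let $q_A(x)=T(x^2)$. There are a unique $3$-fold Pfister form $\varphi_3$ and a unique $5$-fold Pfister form $\varphi_5$ with
\begin{equation}\label{traceA}
q_A\perp\qf{2}\varphi_3\cong\qf{1,1,1}\perp\qf{2}\varphi_5,
\end{equation}
and $\varphi_3$ divides $\varphi_5$ (\cite{GMS}, Part I, \S 22; \cite{KMRT}, \S 40). Their symbols are $f_3(A)$ and $f_5(A)$. Every such pair of Pfister forms belongs to a unique reduced Albert algebra, which is split exactly when $\varphi_3$ is hyperbolic. The reduced algebra with the same pair as $A$ is the \emph{reduced model} of $A$.

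Let $R$ be a reduced Albert algebra and $\beta\in H^3(k,\Z/3)$. We call $(R,\beta)$ \emph{realizable} if some Albert algebra $A$ over $k$ has reduced model $R$ and $g_3(A)=\beta$.
\vskip1mm
\noindent
{\bf Unitary involutions :} Let $B$ be a separable algebra of degree $3$ whose center $Z=k[\sqrt a]$ is quadratic \'etale, with conjugation $z\mapsto\bar z$, and let $\tau$ be a unitary involution on $B$. The Jordan algebras $\Sym(B,\tau)$ of symmetric elements are exactly the $k$-forms of $M_3(k)_+$, and $\Sym(B,\tau)$ determines $(B,\tau)$ up to isomorphism (\cite{KMRT}, \S 37). If $Z=k\times k$, then $B=D\times D^{op}$ and $\Sym(B,\tau)=D_+$. By (\cite{KMRT}, \S 19), the form $q_\tau(x)=\Trd(x^2)$ on $\Sym(B,\tau)$ has the shape
\begin{equation}\label{traceB}
q_\tau\cong\qf{1,1,1}\perp\qf{2}\pf{a}\qf{-b,-c,bc},
\end{equation}
and the Pfister form $\varphi(\tau)=\pf{a,b,c}$ depends only on $\tau$.
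\vskip1mm
\noindent
{\bf Tits constructions :} The first construction $J(D,c)$ contains $D_+$, has $f_3=0$ and $g_3=[D]\cup(c)$, and is split for $c=1$. The second construction $J(B,\tau,u,\nu)=\Sym(B,\tau)\oplus B$ is defined for $u\in\Sym(B,\tau)$ and $\nu\in Z^\times$ with $\Nrd(u)=\nu\bar\nu$. We need the following facts about it.

\begin{proposition}[\cite{KMRT}, \S\S 39, 40]\label{tits}
\begin{enumerate}
\item An Albert algebra containing $\Sym(B,\tau)$ is isomorphic to $J(B,\tau,u,\nu)$ for some $u,\nu$. Every Albert algebra is isomorphic to some $J(B,\tau,u,\nu)$ with $\Nrd(u)=\nu\bar\nu=1$.
\item For $A=J(B,\tau,u,\nu)$ one has $q_A(x,y)=\Trd(x^2)+2\Trd(yu\tau(y))$ and $\varphi_3=\varphi(\tau_u)$, where $\tau_u=\operatorname{Int}(u)\circ\tau$. The algebra $A$ is reduced if and only if $\nu\in\Nrd(B^\times)$.
\item If $Z$ is a field, then $A_Z\cong J(B,\nu)$, so $g_3(A)_Z=[B]\cup(\nu)$. If $Z=k\times k$, then $A$ is a first construction.
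\end{enumerate}
\end{proposition}
\noindent
{\bf Subalgebras with two generators :} Write $x^\#$ for the adjoint and $x\times y$ for its linearization.

\begin{proposition}[see \cite{P2}, \cite{GPR}]\label{two}
\begin{enumerate}
\item In an Albert algebra over a commutative ring, the unital subalgebra generated by $x,y$ is spanned by the nine elements
$$1,\quad x,\quad y,\quad x^\#,\quad y^\#,\quad x\times y,\quad x^\#\times y,\quad x\times y^\#,\quad x^\#\times y^\#.$$
\item A cubic Jordan algebra over a commutative ring, which is projective of rank $9$ and whose fibres are forms of $M_{3,+}$, is locally isomorphic to $M_{3,+}$ for the flat topology, and its automorphism group scheme is smooth. Hence the scheme of isomorphisms between two such algebras is smooth.
\end{enumerate}
\end{proposition}
\noindent
The first assertion is due to Br\"uhne. The second is the rank $9$ case of the structure theory of Freudenthal algebras.

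\section{\bf Subalgebras of the reduced model}
We first translate the problem into a question about subalgebras of $R$. When $B=D\times D^{op}$, the condition $\beta_Z\in[B]\cup Z^\times$ below means $\beta\in[D]\cup k^\times$.

\begin{proposition}\label{criterion}
The pair $(R,\beta)$ is realizable if and only if $R$ has a subalgebra $\Sym(B,\tau)$ such that $\beta_Z\in[B]\cup Z^\times$, where $Z$ is the center of $B$.
\end{proposition}
\begin{proof}
Suppose $A=J(B,\tau,u,\nu)$ realizes the pair, with $\Nrd(u)=\nu\bar\nu=1$. By Proposition \ref{tits}, the algebra $J(B,\tau,u,1)$ is reduced and has the same trace form as $A$. It is therefore isomorphic to $R$. It contains $\Sym(B,\tau)$, and $\beta_Z=[B]\cup(\nu)$.

Conversely, let $\Sym(B,\tau)\subset R$ and $\beta_Z=[B]\cup(c)$. Write $R=J(B,\tau,u,\nu_0)$. If $Z=k\times k$, then $f_3(R)=0$, and a first construction realizes the pair. Let $Z$ be a field. Conjugation fixes $\beta_Z$ and sends $[B]$ to $-[B]$, so $\beta_Z=-[B]\cup(\bar c)$. Put
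$$A=J(B,\tau,u,\nu_0\,\bar c/c).$$
This is defined because $\bar c/c$ has norm $1$. The trace form does not involve the last parameter, so $A$ has reduced model $R$. As $\nu_0$ is a reduced norm,
$$g_3(A)_Z=[B]\cup(\bar c/c)=-2\beta_Z=\beta_Z.$$
Restriction to $Z$ is injective on $3$-torsion, hence $g_3(A)=\beta$.
\end{proof}

\section{\bf Ramification of the invariants}
The following theorem gives the relation between the two primes (compare \cite{P1}).

\begin{theorem}\label{local}
Let $k$ be complete for a discrete valuation $v$ with residue field $\kappa$ of characteristic different from $2$ and $3$. Let $A$ be an Albert algebra over $k$ with $f_3(A)\neq0$ and $g_3(A)\neq0$. Then $f_3(A)$, $f_5(A)$ and $g_3(A)$ are unramified.
\end{theorem}
\begin{proof}
Write $A=J(B,\tau,u,\nu)$ with $\Nrd(u)=\nu\bar\nu=1$. Since $f_3(A)\ne0$, the center $Z$ is a field. Since $g_3(A)\neq0$, the algebra $B$ is a division algebra.

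Suppose $Z/k$ is ramified, and choose a uniformizer $t$ of $Z$ with $\bar t=-t$. Then $[B]=[B_0]+\chi\cup(t)$, where $B_0$ and the cubic character $\chi$ are unramified and come from $k$. As $-1$ is a cube, conjugation fixes $[B]$. It also sends $[B]$ to $-[B]$, so $B$ is split, a contradiction. Hence $Z=k(\sqrt a)$ is unramified, and we take $a$ to be a unit.

Let $w=\frac13\,v\circ\Nrd$ be the valuation of $B$. Its value group is $\frac1e\Z$ with $e\in\{1,3\}$, and its residue algebra has dimension $18/e$ over $\kappa$. Let $\rho$ be $\tau$ or $\tau_u$, and $S=\Sym(B,\rho)$. For $j\in\frac1e\Z$ put
$$S_j=\{x\in S: w(x)\geq j\}\big/\{x\in S: w(x)>j\}.$$
The involution $\rho$ preserves $w$, and $B=S\oplus\sqrt a\,S$. Therefore $\dim_\kappa S_j=9/e$. Since $v(\Trd x)\geq w(x)$, the form $\Trd(xy)$ induces a pairing $S_j\times S_{-j}\to\kappa$. This pairing is perfect, because a nonzero $x\in S$ has $x^{-1}\in S$ and $\Trd(xx^{-1})=3$.

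Suppose $e=3$. Lift dual bases of $S_{1/3}$ and $S_{-1/3}$ to $x_1,x_2,x_3$ and $y_1,y_2,y_3$ in $S$. Let $t$ be a cube root of a uniformizer of $k$. Over $k(t)$, the Gram matrix of the six vectors $t^{-1}x_i$, $ty_i$ is integral and reduces to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, because $\Trd(x_ix_j)$ and $\Trd(y_iy_j)$ have valuations in $\Z\cup\{\infty\}$. By Hensel's lemma and Springer's odd degree theorem, $q_\rho$ has Witt index at least $3$. Now $\qf{2,2,2}\cong\qf{1,1,2}$, so by (\ref{traceB}) the form $\qf2q_\rho$ contains
$$\qf1\perp\pf a\qf{-b,-c,bc}$$
in codimension $2$. This subform is therefore isotropic. It is also a subform of $\varphi(\rho)$, so $\varphi(\rho)$ is hyperbolic. For $\rho=\tau_u$ this contradicts $f_3(A)\neq0$.

Thus $e=1$, and $B$ is unramified since $\operatorname{char}\kappa\neq3$. The elements $u$ and $\nu$ are units. So $g_3(A)_Z=[B]\cup(\nu)$ is unramified, and hence so is $g_3(A)$. The perfect pairing on $S_0$ shows that $q_\tau$ and $q_{\tau_u}$ have unimodular lattices. By (\ref{traceB}), the form $\varphi_3=\varphi(\tau_u)$ has trivial second residue. The form $y\mapsto\Trd(yu\tau(y))$ is unimodular on the valuation ring of $B$: its polar form pairs a unit $y$ with $\tau((yu)^{-1})$ to give $6$. So $q_A$ has trivial second residue, and by (\ref{traceA}) so has $\varphi_5$. This proves the theorem.
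\end{proof}

\begin{corollary}\label{relation}
Let $A$ be an Albert algebra over a field $k$, and $v$ a discrete valuation of $k$ of residue characteristic different from $2$ and $3$. If $g_3(A)$ ramifies at $v$, then $f_3(A)$ and $f_5(A)$ vanish over $k_v$. If $f_3(A)$ or $f_5(A)$ ramifies at $v$, then $g_3(A)$ vanishes over $k_v$.
\end{corollary}
\begin{proof}
Apply the theorem to $A_{k_v}$, and recall that $f_3=0$ implies $f_5=0$.
\end{proof}

\section{\bf The range over two-dimensional fields}
From now on $p\geq5$ is a prime, and $k$ is the function field of a surface over a finite field of characteristic $p$, or of a curve over a finite extension of $\mathbb{Q}_p$. Finite extensions of $k$ are of the same kind. Since $k$ has $2$-cohomological dimension $3$, the invariant $f_5$ is always zero.

A \emph{model} is a regular integral scheme $\cX$ with function field $k$, projective over $\mathbb{F}_p$ or $\Z_p$ respectively. A valuation is \emph{divisorial} if it is given by a curve on some model. Its residue field is then a global function field or a $p$-adic field, and
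\begin{equation}\label{residue}
\partial_v:H^3(k_v,\Z/\ell)\longrightarrow\Br(\kappa(v))[\ell]\qquad(\ell=2,3)
\end{equation}
is an isomorphism. Any other discrete valuation has residue field algebraic over $\mathbb{F}_p$, so no class of degree $3$ ramifies there. We recall two results of Parimala and Suresh.

\begin{theorem}[\cite{PS1}, \cite{PS2}, \cite{PS3}]\label{PS}
\begin{enumerate}
\item Every element of $H^3(k,\Z/2)$ is a symbol.
\item Let $D$ be a central simple $k$-algebra of degree $3$ and $\beta\in H^3(k,\Z/3)$. Suppose that for every discrete valuation $v$ of $k$ there is $c_v\in k_v^\times$ such that $\beta-[D]\cup(c_v)$ is unramified at $v$. Then $\beta\in[D]\cup k^\times$.
\end{enumerate}
\end{theorem}
\noindent
The second assertion is stated in these papers for symbol algebras over fields containing $\mu_3$. The form above follows, since $D$ is a symbol algebra over $k(\mu_3)$ by Wedderburn's theorem, and one can corestrict from this extension of degree at most $2$.

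Let $P$ be a closed point of a model. A \emph{branch} $b$ at $P$ is a curve $C$ through $P$ together with a place of its function field centered at $P$. For $\gamma\in H^3(k,\Z/3)$, let $\inv_b(\gamma)$ be the local invariant of the Brauer class $\partial_C\gamma$ at this place. Kato's reciprocity law (\cite{Ka}, \S 1) says that
\begin{equation}\label{kato}
\sum_{b\text{ at }P}\inv_b(\gamma)=0.
\end{equation}

\begin{proposition}\label{blowup}
If $\inv_b(\gamma)=0$ for every branch $b$ at $P$, then $\gamma$ is unramified at every divisorial valuation centered at $P$.
\end{proposition}
\begin{proof}
Blow up $P$, with exceptional curve $E$. At a closed point $Q$ of $E$, the branches other than $E$ come from branches at $P$. By (\ref{kato}), the invariant of $\partial_E\gamma$ at $Q$ is zero. This holds for all $Q$, so $\partial_E\gamma=0$ by the Hasse principle for Brauer groups. Moreover the hypothesis holds again at each $Q$. Every divisorial valuation centered at $P$ becomes a curve after finitely many blow-ups of its center (\cite{Ab}), so the result follows by induction.
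\end{proof}

We now fix $\alpha\in H^3(k,\Z/2)$ and $\beta\in H^3(k,\Z/3)$. By resolution of singularities of surfaces, there is a model $\cX$ on which the union of their ramification divisors $\Delta_\alpha$ and $\Delta_\beta$ has strict normal crossings. For the next three propositions we assume that
\begin{equation}\label{hyp}
\Delta_\beta\neq\emptyset,\quad\text{and}\quad\Delta_\alpha,\ \Delta_\beta\ \text{have no common component.}
\end{equation}
Let $C_1,\dots,C_r$ be the components of $\Delta_\beta$. Call a point lying on two of them a \emph{node}. By (\ref{kato}), the class $\beta$ can have a nonzero invariant only on branches at nodes. In particular every $C_i$ contains a node. No node lies on $\Delta_\alpha$, since at most two components of $\Delta_\alpha\cup\Delta_\beta$ pass through any point.

Let $\cO$ be the semilocal ring of $\cX$ at the nodes. It is regular, hence factorial. Let $\pi_i\in\cO$ be an equation of $C_i$ and put $\varpi=\pi_1\cdots\pi_r$. Let $\Sigma$ be the set of all discrete valuations of $k$ at which $\beta$ ramifies. By Proposition \ref{blowup}, an element of $\Sigma$ is either the valuation of some $C_i$, or a divisorial valuation centered at a node. So every $v\in\Sigma$ is nonnegative on $\cO$ and has $v(\varpi)>0$.

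\begin{proposition}\label{D}
\begin{enumerate}
\item There is a cyclic $k$-algebra $D$ of degree $3$ such that $\beta_{k_v}\in[D]\cup k_v^\times$ for all $v\in\Sigma$.
\item For every $h\in k^\times$, the ratio $|v(h)|/v(\varpi)$ is bounded as $v$ runs over $\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
The polynomial $X^3-tX^2-(t+3)X-1$ has discriminant $(t^2+3t+9)^2$. Over a finite field it is irreducible for some $t$. Indeed, the map $x\mapsto(x^3-3x-1)/(x^2+x)$ sends $0,-1,\infty$ to $\infty$, so it is not surjective on the rational points of the projective line. Choose $t\in\cO$ for which the polynomial is irreducible at every node. It defines a cyclic cubic \'etale $\cO$-algebra, with a character $\chi$ that is nontrivial at every node. Define $D$ by $[D]=\chi\cup(\varpi)$.

Let $v$ be the valuation of $C_i$. The class $\partial_v\beta$ has nonzero invariants only at nodes, and there the residue character $\bar\chi$ has local degree $3$. Hence $\partial_v\beta=\bar\chi\cup(\bar g)$ for some $v$-unit $g$. The class $[D]\cup(g)$ has the same residue up to sign. By (\ref{residue}), assertion (1) holds for $v$.

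Now let $v\in\Sigma$ be centered at a node $P$. Let $\pi,\delta$ be the two elements $\pi_i$ which vanish at $P$. They generate the maximal ideal $\mathfrak m$ of the local ring $\cO_P$, and $\varpi/\pi\delta$ is a unit in $\cO_P$. Put $\eta=[D]\cup(\delta)$. Among the curves through $P$, this class can ramify only along $\pi=0$ and $\delta=0$. Its residue along $\pi=0$ is $\pm\bar\chi\cup(\bar\delta)$, which has nonzero invariant at $P$. Choose $m$ so that $\beta-m\eta$ has invariant zero on this branch. By (\ref{kato}), all its invariants at $P$ vanish. Proposition \ref{blowup} and (\ref{residue}) give $\beta=[D]\cup(\delta^m)$ over $k_v$. This proves (1).

For (2), it is enough to bound the ratio for $v$ centered at a fixed node $P$, and for $0\neq h\in\cO_P$. Put $a=v(\pi)$ and $b=v(\delta)$. By the previous paragraph $\partial_v\eta\neq0$. Up to sign, $\partial_v\eta$ is the cup product of $\bar\chi$ with the residue of $\varpi^b\delta^{-a-b}$. The character $\bar\chi$ comes from the finite field $\kappa(P)$, and finite fields have trivial Brauer group. Hence the residue of $\pi^b\delta^{-a}$ is transcendental over $\kappa(P)$.

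Fix $M$ with $h\notin\mathfrak m^M$, and take $M'>M(a+b)$. Modulo $\mathfrak m^{M'}$, write $h$ as a finite sum $\sum c_{ij}\pi^i\delta^j$, each $c_{ij}$ being zero or a unit of $\cO_P$. Some $c_{ij}$ with $i+j<M$ is nonzero. By the transcendence just proved, the terms of least weight $ia+jb$ cannot cancel. So $v(h)$ equals that least weight, and
$$0\leq v(h)\leq M(a+b)=M\,v(\varpi).$$
Since $M$ does not depend on $v$, this proves (2).
\end{proof}

Next we split $\alpha$ by one quadratic extension which decomposes at all of $\Sigma$.

\begin{proposition}\label{K}
There is $d\in1+\varpi\cO$ such that $\alpha$ vanishes over $k(\sqrt d)$.
\end{proposition}
\begin{proof}
By Theorem \ref{PS}, the class $\alpha$ is the symbol of a Pfister form $\qf1\perp\psi$, with $\dim\psi=7$. As $\alpha$ is unramified at every height one prime of $\cO$, the form $\psi$ has trivial second residue, and hence a unimodular lattice, at each of these primes. The ring $\cO$ is regular and semilocal of dimension $2$, so $\psi$ comes from a unimodular form on $\cO^7$ (\cite{CTS}, \S 2). We denote this form by $\psi$ also.

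At each node $P$ choose $y_P\in\kappa(P)^7$ with $\psi(y_P)=-1$. The fraction field $\kappa_i$ of $\cO/\pi_i\cO$ is a global function field or a $p$-adic field, so $\psi$ is isotropic over $\kappa_i$. Thus the smooth affine quadric $\psi=-1$ has a $\kappa_i$-point and satisfies weak approximation. By Hensel's lemma and weak approximation, it has a point $y_i\in(\cO/\pi_i\cO)^7$ which reduces to $y_P$ at each node $P$ of $C_i$. The curves $C_i$ cross transversally, so the $y_i$ glue to an element of $(\cO/\varpi\cO)^7$. Lift it to $y\in\cO^7$ and put $d=-\psi(y)$. Then $d\in1+\varpi\cO$. The Pfister form $\qf1\perp\psi$ contains $\qf{1,-d}$, so it is hyperbolic over $k(\sqrt d)$.
\end{proof}

Let $R$ be the reduced Albert algebra with $f_3(R)=\alpha$. The following proposition is the main step.

\begin{proposition}\label{key}
The algebra $R$ has a subalgebra $S$ such that $S\otimes_kk_v\cong D_+\otimes_kk_v$ for all $v\in\Sigma$.
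\end{proposition}
\begin{proof}
Take $d$ as in Proposition \ref{K}. If $d$ is a square, then $R$ is split, so $R\cong J(D,1)$ contains $D_+$. Assume now that $K=k(\sqrt d)$ is a quadratic field extension, and denote its conjugation by a bar. For $v\in\Sigma$ we have $v(d-1)\geq v(\varpi)>0$. Embed $K$ in $k_v$ so that $\sqrt d$ has residue $1$, and use this embedding to extend $v$ to $K$. Then
\begin{equation}\label{root}
v(1+\sqrt d)=0,\qquad v(1-\sqrt d)\geq v(\varpi).
\end{equation}
Proposition \ref{D}(2) remains true for $h\in K^\times$. This follows by applying the inequality $v(h)\geq\min\{0,v(h+\bar h),v(h\bar h)\}$ to $h$ and $h^{-1}$.

The algebra $R_K$ is split, so it contains $(D_K)_+$. This subalgebra has two generators. To see this, write $D_K=L\oplus Lj\oplus Lj^2$, where $L=K[x]$ is cubic \'etale and $j$ induces an automorphism $\sigma$ of order $3$ on $L$. The maps $1+\sigma$ and $1+\sigma^2$ are bijective on $L$. So the Jordan products of $L$ with $j$ and $j^2$ fill $Lj$ and $Lj^2$, and the pair $z=(x,j)\in R_K\times R_K$ generates $(D_K)_+$.

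Consider the line
$$z(s)=(1-s)z+s\bar z$$
in $R_K\times R_K$. The nine elements of Proposition \ref{two}(1), formed from $z(s)$, are linearly independent at $s=0$. On a neighbourhood $U$ of $0$ in $\mathbb{A}^1_K$ they are therefore a basis of a family $\mathcal S$ of subalgebras, whose fibre at $s$ is generated by $z(s)$. Absolute simplicity is an open condition, so after shrinking $U$ all fibres are forms of $M_{3,+}$. By Proposition \ref{two}(2), the $U$-scheme of isomorphisms from $\mathcal S$ to the constant family $(D_K)_+$ is smooth. It has a $K$-point above $0$. Hence there is an \'etale morphism $V\to U$, with a $K$-point above $0$, over which $\mathcal S$ becomes constant.

Shrinking $V$, we may take it to be given by $F(s,y)=0$, $G(s,y)\neq0$, with marked point $(0,0)$, where
$$F=y+\sum_{2i+l\geq2}a_{il}s^iy^l,\qquad G=1+\sum_{i+l\geq1}b_{il}s^iy^l$$
are polynomials over $K$. There is an integer $M\geq1$ such that all their coefficients have valuation at least $-Mv(\varpi)$, for all $v\in\Sigma$. We claim that
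\begin{equation}\label{lift}
\text{if $v\in\Sigma$, $s\in K$ and $v(s)>2Mv(\varpi)$, then $s$ lifts to $V(k_v)$.}
\end{equation}
Substitute $s=\varpi^{2M}s'$ and $y=\varpi^My'$. Then $\varpi^{-M}F$ and $G$ have $v$-integral coefficients as polynomials in $s',y'$. Since $v(s')>0$, the reduction of $\varpi^{-M}F$ has the simple root $y'=0$. Hensel's lemma gives a root $y'\in k_v$ with $v(y')>0$, and $G$ is a unit at this point. This proves (\ref{lift}).

Choose $N>2M$ and put
$$s_0=\frac{(1-\sqrt d)^N}{(1-\sqrt d)^N+(1+\sqrt d)^N}\in K.$$
By (\ref{root}), the denominator is a unit at each $v\in\Sigma$, and in particular is not zero. Moreover $v(s_0)\geq Nv(\varpi)$ for all $v\in\Sigma$. On the other hand $s_0+\bar s_0=1$, so $z(s_0)$ is fixed by conjugation and lies in $R\times R$. Let $S\subset R$ be the subalgebra it generates. By (\ref{lift}), the point $s_0$ lies in $U$ and lifts to $V(k_v)$ for every $v\in\Sigma$. The fibre of $\mathcal S$ at $s_0$ is $S_K$. Hence $S\otimes_kk_v\cong D_+\otimes_kk_v$ for all $v\in\Sigma$.
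\end{proof}

We now drop the assumption (\ref{hyp}) and prove the main result.

\begin{theorem}\label{main}
Let $p\geq5$, and let $k$ be the function field of a surface over a finite field of characteristic $p$, or of a curve over a $p$-adic field. Let $\alpha\in H^3(k,\Z/2)$ and $\beta\in H^3(k,\Z/3)$, and let $\cX$ be a model on which the union of their ramification divisors has strict normal crossings. The following are equivalent.
\begin{enumerate}
\item There is an Albert algebra $A$ over $k$ with $f_3(A)=\alpha$ and $g_3(A)=\beta$.
\item There is no discrete valuation of $k$ at which both $\alpha$ and $\beta$ ramify.
\item There is no curve on $\cX$ along which both $\alpha$ and $\beta$ ramify.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{relation} shows that (1) implies (2), and clearly (2) implies (3). Assume (3). By Theorem \ref{PS}(1), there is a reduced Albert algebra $R$ with $f_3(R)=\alpha$. If $\Delta_\beta$ is empty, then $\beta$ is unramified at every discrete valuation by Proposition \ref{blowup}. Theorem \ref{PS}(2), applied to the split algebra, gives $\beta=0$, and we take $A=R$.

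Otherwise (\ref{hyp}) holds. Let $D$ and $S\subset R$ be as in Propositions \ref{D} and \ref{key}. Since $\Sigma$ is not empty, $S$ is a form of $M_3(k)_+$. So $S=\Sym(B,\tau)$, and
$$B\otimes_kk_v\cong D_{k_v}\times D_{k_v}^{op}\qquad\text{for all }v\in\Sigma.$$
Suppose the center $Z$ of $B$ is a field. Let $w$ be a discrete valuation of $Z$, lying above the valuation $v$ of $k$. If $v\notin\Sigma$, then $\beta_Z$ is unramified at $w$. If $v\in\Sigma$, then $Z_w=k_v$ and $[B_{Z_w}]=\pm[D_{k_v}]$, so $\beta_{Z_w}\in[B]\cup Z_w^\times$ by Proposition \ref{D}(1). Theorem \ref{PS}(2), applied over $Z$, now gives $\beta_Z\in[B]\cup Z^\times$. If $Z=k\times k$, the same argument applies over $k$ to one of the two factors of $B$. In both cases $(R,\beta)$ is realizable by Proposition \ref{criterion}. This proves (1).
\end{proof}

Identifying $H^3(k,\Z/2)\times H^3(k,\Z/3)$ with $H^3(k,\Z/6)$, we can restate the theorem as follows.

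\begin{corollary}
For $k$ as above and $F_4$ the split group of this type, the image of $(f_3,g_3):H^1(k,F_4)\to H^3(k,\Z/6)$ consists of the classes which have no residue of order $6$.
\end{corollary}
\vskip1mm
\noindent
{\bf Example.} Let $k=\mathbb{F}_p(x,y)$, let $\epsilon\in\mathbb{F}_p$ be a nonsquare and $\chi$ a nontrivial cubic character of the Galois group of $\mathbb{F}_p$. Put
$$\alpha=(\epsilon)\cup(x)\cup(y),\qquad\beta=\chi\cup(x)\cup(y),\qquad\beta'=\chi\cup\Big(\frac{x-1}{x+1}\Big)\cup\Big(\frac{y-1}{y+1}\Big).$$
Both $\alpha$ and $\beta$ ramify along $x=0$, so no Albert algebra has invariants $(\alpha,\beta)$. On $\mathbb{P}^1\times\mathbb{P}^1$, the class $\alpha$ ramifies along the four lines where $x$ or $y$ is $0$ or $\infty$, and $\beta'$ along the four lines where $x$ or $y$ is $\pm1$. Hence some Albert algebra has invariants $(\alpha,\beta')$. It is a division algebra because $\beta'\neq0$, and it is not a first Tits construction because $\alpha\neq0$.

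\end{document}
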